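# The exact range of Kontsevich's integrals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banks, Panzer and Pym proved that absolutely convergent integrals of logarithmic forms over moduli spaces of marked disks lie in an explicit lattice of multiple zeta values. These integrals include the weights in Kontsevich's quantization formula. We determine the set of values exactly, for every such moduli space. In particular, we prove their conjecture that the weights at order $\hbar^n$ in the logarithmic star product generate the whole lattice over $\mathbb Z$. We also show that the weights of Kontsevich's original harmonic formality morphism generate exactly the ring of normalized multiple zeta values of even weight.

## 1. Introduction

### 1.1. Setting

A multiple zeta value (MZV) of weight $k=k_1+\dots+k_d$ is a sum
$$\zeta(k_1,\dots,k_d)=\sum_{0<n_1<\dots<n_d}n_1^{-k_1}\cdots n_d^{-k_d},\qquad k_j\ge1,\quad k_d\ge 2 .$$
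Let $Z_k$ be the $\mathbb Z$-span of the numbers $\zeta(k_1,\dots,k_d)/(2\pi i)^k$ of weight $k$, with $Z_0=\mathbb Z$ and $Z_1=Z_{-1}=0$. Put
$$\widetilde Z_k=Z_k+\tfrac12Z_{k-1}.$$
This is the module of normalized MZVs of [BPP]. Since $Z_k\subset i^k\mathbb R$, we have
$$\widetilde Z_k\cap i^k\mathbb R=Z_k. \tag{1}$$

For $2n+m\ge2$, let $\mathfrak C_{n,m}$ be the space of configurations of $n$ distinct points in the upper half-plane $\mathbb H$ and $m$ increasing points in $\mathbb R$, modulo real translations and positive dilations. It has dimension $2n+m-2$. Let $\mathcal A_{n,m}$ be the ring generated by the forms $(2\pi i)^{-1}d\log f$, where $f$ is a cross ratio of the marked points, their conjugates and $\infty$. Define the additive group
$$P_{n,m}=\Big\{\int_{\mathfrak C_{n,m}}\omega\ :\ \omega\in\mathcal A_{n,m}\text{ of top degree and absolutely integrable}\Big\}.$$
Throughout, $N=n+m-2$ if $m>0$, and $N=n-1$ if $m=0$.

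A *graph of type $(n,m)$* has $n$ internal vertices, $m$ ordered external vertices and $2n+m-2$ ordered directed edges. Every edge starts at an internal vertex. Loops and parallel edges are forbidden, but antiparallel edges are allowed. A *star graph of order $n$* is a graph of type $(n,2)$ with two edges leaving each internal vertex. These are the graphs at order $\hbar^n$ in the star product.

Identify the vertices with the marked points. For $t\in\mathbb R$, put
$$\alpha^t_{xy}=\frac{1-t}{2\pi i}\,d\log\frac{x-y}{\bar x-y}+\frac{t}{2\pi i}\,d\log\frac{x-\bar y}{\bar x-\bar y},\qquad 
c^t(\Gamma)=\int_{\mathfrak C_{n,m}}\ \bigwedge_{x\to y}\alpha^t_{xy}.$$
The *weight* $c^t(\Gamma)$ is called *harmonic* for $t=\frac12$, which is Kontsevich's original choice [Ko], and *logarithmic* for $t=0$. The integral converges absolutely for every real $t$ [ARTW, RW]. Complex conjugation gives $\overline{c^t(\Gamma)}=c^{1-t}(\Gamma)$.

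### 1.2. Previous results

Building on Brown's work on genus zero moduli spaces [Br1], Banks, Panzer and Pym proved the following.

**Theorem BPP** ([BPP, Theorem 1.2 and §5.1]). *We have $P_{n,m}\subset\widetilde Z_N$. For a graph $\Gamma$ of type $(n,m)$, the weight $c^t(\Gamma)$ is a polynomial in $t$ with coefficients in $\widetilde Z_N$.*

They conjectured that the logarithmic weights of star graphs of order $n$ generate $\widetilde Z_n$ over $\mathbb Z$, and checked this by computer for $n\le9$ [BPP, Conjecture 1.4]. The best results towards this conjecture are the following.

- Ritland [Ri] proved it after tensoring with $\mathbb Q$. He also proved it over $\mathbb Z$ when graphs of all orders are allowed.
- Baba [Ba] showed that $\widetilde Z_n$ lies in the $\mathbb Z$-span of the weights of an explicit order $n^2/4+O(n)$. He obtained the conjectured order for a special family of MZVs.

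For the harmonic propagator, individual weights involving $\zeta(3)^2/\pi^6$ and $\zeta(3,5)/\pi^8$ were found in [FW] and [BPP]. I know of no general converse to Theorem BPP in that case.

### 1.3. New results

**Theorem 1.** *For every $n\ge0$, the logarithmic weights of the star graphs of order $n$ generate $\widetilde Z_n$ as a $\mathbb Z$-module.*

This is the conjecture of Banks, Panzer and Pym. The proof gives a closed formula for every normalized MZV as an integer combination of weights; see (6) and (7).

The next theorem replaces the inclusion in Theorem BPP by an equality.

**Theorem 2.** *For all $n,m$ with $2n+m\ge2$,*
$$P_{n,m}=\begin{cases}Z_N&\text{if } m\le1\text{ or }n=0,\\[2pt] \widetilde Z_N&\text{if } m\ge2\text{ and }n\ge1.\end{cases}$$
*For $m\le2$, this group is generated by the logarithmic weights of graphs of type $(n,m)$.*

In the first case, $P_{n,m}$ has strictly smaller rank than the previous bound $\widetilde Z_N$ whenever $N\ge3$. The case $n=0$ follows at once from Theorem BPP and is included for completeness.

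Let $\mathcal G_r$ be the set of graphs of type $(r,2r+2)$ in which every internal vertex has four edges, all ending at external vertices. Their weights do not depend on $t$.

**Theorem 3.** *The weights of the graphs in $\mathcal G_r$ generate $Z_{2r}$ as a $\mathbb Z$-module. The harmonic weights of all graphs generate, as a $\mathbb Z$-module, exactly $\sum_{r\ge0}Z_{2r}$. This module equals the $\mathbb Q$-span of all numbers $\zeta(k_1,\dots,k_d)/\pi^{k_1+\dots+k_d}$ of even weight.*

**Theorem 4.**

1. *For every rational $t\neq\frac12$ and every $n$, the weights $c^t$ of the star graphs of order $n$ span $\mathbb Q\widetilde Z_n$ over $\mathbb Q$.*
2. *If $\Gamma$ has type $(n,m)$ with $n\ge2$, then $c^t(\Gamma)$ has degree at most $2n-3$ in $t$, and $c^{1/2}(\Gamma)\in4^{2-n}\operatorname{Re}\widetilde Z_N$.*

The exception $t=\frac12$ is necessary for $n\geq3$, because harmonic weights are real. The proof of part 1 uses the integrality in Theorem 1. Part 2 slightly improves the bounds $2n-2$ and $4^{1-n}$ given by [BPP, Theorem 5.1].

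Theorem 3 concerns the full formality morphism. We do not determine the span of the harmonic weights of star graphs alone.

Besides Theorem BPP, the convergence of the weights and classical facts about MZVs, we use one further result. It is needed only for Theorem 3.

**Theorem HMSW** (Hirose–Maesaka–Seki–Watanabe [HMSW]). *Every MZV is a $\mathbb Z$-linear combination of MZVs $\zeta(k_1,\dots,k_d)$ of the same weight with all $k_j\ge2$.*

**Conventions.** We write $\alpha_{xy}=\alpha^0_{xy}$. On $\mathfrak C_{n,2}$ we place the external vertices at $0$ and $1$ and use the complex orientation. On the other spaces, signs will not matter. Since weights converge absolutely, Fubini's theorem allows us to compute them by iterated integration in any order. The partial integrals below are understood in this sense.

## 2. Three integrals

We start with a form of the Cauchy–Pompeiu formula.

**Lemma 5.** *Let $H$ be holomorphic in the open unit disk, with $H(0)=0$, and let $|v|\le1$. If $|v|=1$, assume that $H$ extends continuously to $\bar v$. Then*
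$$\lim_{R\to1^-}\frac1{2\pi i}\int_{|w|<R}\frac{dw}{w-v}\wedge dH(\bar w)=H(\bar v).$$

*Proof.* Expand $1/(w-v)$ in a geometric series on the circle $|w|=\rho$. The mean of $H'(\bar w)/(w-v)$ over this circle is $0$ if $\rho>|v|$, and is $-v^{-1}H'(\rho^2/v)$ if $\rho<|v|$. This settles the case $v=0$.

For $v\ne0$, use $dw\wedge d\bar w=-2i\,dA$, where $dA$ is the area form. The expression under the limit becomes
$$\int_0^{\min(R,|v|)}\frac{2\rho}{v}H'(\rho^2/v)\,d\rho ,$$
which tends to $H(|v|^2/v)=H(\bar v)$. ∎

A Möbius transformation gives the following version. Let $G$ be holomorphic in the lower half-plane and continuous at $\bar y$ and $\bar y'$, where $y,y'\in\mathbb H\cup\mathbb R$. Then
$$\frac1{2\pi i}\int_{z\in\mathbb H}d\log\frac{z-y}{z-y'}\wedge dG(\bar z)=G(\bar y)-G(\bar y'), \tag{2}$$
provided the integral converges absolutely.

Put
$$q_x=\frac{\bar x}{x},\qquad \ell(u)=-\frac{\log(1-u)}{2\pi i}\quad(|u|\le1,\ u\ne1).$$

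The *fan of length $a\geq1$ at $x$* consists of $a$ new internal vertices $z_1,\dots,z_a$, the path
$$x\to z_1\to\dots\to z_a\to0,$$
and the edges $z_j\to x$ for all $j$. Its form is
$$\varphi_a(x)=\alpha_{xz_1}\wedge\bigwedge_{j=1}^a\big(\alpha_{z_jx}\wedge\alpha_{z_jz_{j+1}}\big),\qquad z_{a+1}=0 .$$
The fan of length $0$ is the single edge $x\to0$, so $\varphi_0(x)=\alpha_{x0}$. In every fan, one edge leaves $x$ and two edges leave each $z_j$.

**Lemma 6.** *Integrating over $z_1,\dots,z_a$ gives*
$$\int\varphi_a(x)=\frac{\ell(q_x)^a}{a!}\,\alpha_{x0}.$$

*Proof.* Let $a\ge1$ and $\Omega=\bigwedge_j dz_j\wedge d\bar z_j$. Only the component of $\varphi_a$ of the form $(A\,dx+B\,d\bar x)\wedge\Omega$ contributes.

Every factor of $\varphi_a$ is a multiple of the logarithmic differential of a function invariant under simultaneous dilation of $x,z_1,\dots,z_a$. So contraction with the Euler vector field annihilates $\varphi_a$. The coefficient of $\Omega$ in this contraction is $xA+\bar xB$. Hence $xA+\bar xB=0$, and
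$$A\,dx+B\,d\bar x=-2\pi i\,\bar xB\,\alpha_{x0}. \tag{3}$$

The differential $d\bar x$ occurs only in $\alpha_{xz_1}$. Thus, with $x$ fixed,
$$2\pi i\,B\,\Omega=\frac1{z_1-\bar x}\bigwedge_{j=1}^a\big(\alpha_{z_jx}\wedge\alpha_{z_jz_{j+1}}\big).$$
Only the first pair contains differentials of $z_1$, so that pair must supply $dz_1\wedge d\bar z_1$. By induction, only the differentials of $z_j$ contribute in the $j$th pair.

Fix $y\in\mathbb H\cup\mathbb R$ and set
$$w=\frac{z-x}{z-\bar x},\qquad v=\frac{y-x}{y-\bar x}.$$
Then $|w|<1$, $|v|\le1$ and $v\ne1$. Up to factors independent of $z$, the functions $z-y$ and $\bar z-y$ equal $(w-v)/(1-w)$ and $(1-v\bar w)/(1-\bar w)$. Therefore
$$\alpha_{zy}=\frac{1-v}{2\pi i}\left(\frac{dw}{(w-v)(1-w)}-\frac{d\bar w}{(1-v\bar w)(1-\bar w)}\right).$$
Setting $v=0$ gives $\alpha_{zx}$. It follows that
$$(1-w)\,\alpha_{zx}\wedge\alpha_{zy}=\frac{1-v}{2\pi i}\left(\frac1{w-v}-\frac1{w(1-v\bar w)}\right)dw\wedge d\ell(\bar w).$$

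Multiply by $\ell(\bar w)^j/j!$ and integrate. Both terms are absolutely integrable because $v\neq1$. By Lemma 5, the first contributes $(1-v)\ell(\bar v)^{j+1}/(j+1)!$. The second has the form $w^{-1}dw\wedge dH(\bar w)$ with $H$ holomorphic, so it contributes $0$. Since $1-w=(x-\bar x)/(z-\bar x)$, we obtain
$$\int_{z\in\mathbb H}\frac{\ell(\bar w)^j}{j!\,(z-\bar x)}\,\alpha_{zx}\wedge\alpha_{zy}=\frac{\ell(\bar v)^{j+1}}{(j+1)!\,(y-\bar x)}.$$

Apply this successively to $z_1,\dots,z_a$. In the last step $y=0$, so $\bar v=q_x$. This gives
$$2\pi i\int B\,\Omega=-\frac{\ell(q_x)^a}{a!\,\bar x},$$
and (3) completes the proof. ∎

Let $H^2_0$ be the Hardy space of series $g(u)=\sum_{j\ge1}\gamma_ju^j$ with $\sum|\gamma_j|^2<\infty$. For $g\in H^2_0$, put
$$(Jg)(u)=\frac1{2\pi i}\int_0^ug(s)\frac{ds}s=\sum_{j\ge1}\frac{\gamma_ju^j}{2\pi i\,j}.$$
By the Cauchy–Schwarz inequality, $Jg$ is continuous on the closed unit disk.

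**Lemma 7.** *Write $x=\rho e^{i\pi\theta}$, and fix $y=|y|e^{i\pi\phi}\neq0$ with $0\le\phi<1$. For $f\in L^2(0,1)$,*
$$\int_{x\in\mathbb H}f(\theta)\,\alpha_{x0}\wedge\alpha_{xy}=\int_0^1f(\theta)\,(\mathbf 1_{\theta>\phi}-\theta)\,d\theta. \tag{4}$$
*In particular, for $g\in H^2_0$,*
$$\int_{x\in\mathbb H}\alpha_{x0}\wedge\alpha_{xy}=\frac12-\phi,\qquad 
\int_{x\in\mathbb H}g(q_x)\,\alpha_{x0}\wedge\alpha_{xy}=(Jg)(q_y). \tag{5}$$

*Proof.* We have $\alpha_{x0}=d\theta$. We first integrate $\alpha_{xy}$ along a ray with $\theta\ne\phi$. The modulus of $(x-y)/(\bar x-y)$ tends to $1$ at both ends of the ray, so only its argument contributes.

For $0<|\psi|<2$, the argument of $1-\rho e^{i\pi\psi}$ changes by $\pi(\psi-\operatorname{sgn}\psi)$ as $\rho$ runs from $0$ to $\infty$. Taking $\psi=\theta-\phi$ and $\psi=-\theta-\phi$ shows that the integral along the ray is $\theta-\mathbf 1_{\theta>\phi}$. The orientation is $d\rho\wedge d\theta$, so (4) follows.

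Taking $f=1$ gives the first formula in (5). For $j\ge1$,
$$\int_0^1e^{-2\pi ij\theta}(\mathbf 1_{\theta>\phi}-\theta)\,d\theta=\frac{e^{-2\pi ij\phi}}{2\pi i\,j}.$$
This is the second formula for $g=u^j$. The general case follows by continuity in $L^2$. ∎

The case $a=1$ of Lemma 6 and the first formula in (5) agree with computations in [BPP, §5.2]. The disk coordinate $w$ was used for wheel graphs by Merkulov [Me]. Adding one vertex with two outgoing edges in order to add one integration is also the idea behind Ritland's operations [Ri]. The new ingredient is to use fans as one-forms, which can be placed at every step of an iterated integral.

## 3. Proof of Theorem 1

Let $\mathbf a=(a_1,\dots,a_r)$ with $a_1\ge1$ and all $a_j\ge0$. Put $n=r+\sum a_j$. Define $\Gamma_{\mathbf a}$ by taking a path
$$x_1\to x_2\to\dots\to x_r\to x_{r+1}=1$$
and attaching a fan of length $a_j$ at each $x_j$, $1\le j\le r$. This is a star graph of order $n$. Order its edges so that its form is
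$$\bigwedge_{j=1}^r\big(\varphi_{a_j}(x_j)\wedge\alpha_{x_jx_{j+1}}\big).$$

With $L(u)=-\log(1-u)$, set
$$\xi(\mathbf a)=\int_{0<u_1<\dots<u_r<1}\ \prod_{j=1}^r\frac{L(u_j)^{a_j}}{a_j!}\frac{du_j}{u_j}.$$
These are special cases of Yamamoto's integrals attached to labelled posets [Ya].

**Proposition 8.** *We have*
$$c^0(\Gamma_{\mathbf a})=\frac{\xi(\mathbf a)}{(2\pi i)^n}. \tag{6}$$

*Proof.* By Lemma 6, integrating out the fans leaves
$$\bigwedge_{j=1}^r\frac{\ell(q_{x_j})^{a_j}}{a_j!}\,\alpha_{x_j0}\wedge\alpha_{x_jx_{j+1}}.$$
Define
$$g_1=\frac{\ell^{a_1}}{a_1!},\qquad g_j=\frac{\ell^{a_j}}{a_j!}\,Jg_{j-1}\quad(2\le j\le r).$$
Every positive power of $\ell$ lies in $H^2_0$. For $g\in H_0^2$, the function $Jg$ is bounded and vanishes at $0$. Hence every $g_j$ lies in $H^2_0$.

Integrate over $x_1,\dots,x_r$ in this order, using (5). The result is $(Jg_r)(1)$. Writing each $J$ as an integral along $[0,1]$ gives (6). ∎

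Every MZV of weight $n$ is an iterated integral over $[0,1]$ of $n$ forms, each equal to $dL$ or $du/u$. The form nearest $0$ is $dL$, and the form nearest $1$ is $du/u$.

Suppose there are $r$ forms $du/u$, and that the $j$th is immediately preceded by a run of exactly $b_j$ forms $dL$. Then $b_1\ge1$ and $r+\sum b_j=n$. Integrating out these runs gives
$$\zeta(k_1,\dots,k_d)=\int_{0=u_0<u_1<\dots<u_r<1}\ \prod_{j=1}^r\frac{\big(L(u_j)-L(u_{j-1})\big)^{b_j}}{b_j!}\frac{du_j}{u_j}.$$
Now use $L(u_0)=0$ and the identities
$$\frac{(X-Y)^b}{b!}=\sum_{e=0}^b(-1)^e\frac{X^{b-e}}{(b-e)!}\frac{Y^e}{e!},\qquad \frac{X^p}{p!}\frac{X^e}{e!}=\binom{p+e}{e}\frac{X^{p+e}}{(p+e)!}.$$
They yield
$$\zeta(k_1,\dots,k_d)=\sum_{e_2,\dots,e_r}\ \prod_{j=1}^r(-1)^{e_j}\binom{a_j}{e_{j+1}}\ \xi(a_1,\dots,a_r). \tag{7}$$
Here $0\le e_j\le b_j$, $e_1=e_{r+1}=0$ and $a_j=b_j-e_j+e_{j+1}$. In every term, $a_1\ge1$ and $r+\sum a_j=n$. For example, $\zeta(2,2)=\xi(1,1)-2\xi(2,0)$.

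Let $K_n$ be the $\mathbb Z$-span of the logarithmic weights of star graphs of order $n$. Formulas (6) and (7) give $Z_n\subset K_n$ for $n\ge2$. This is also true for $n=1$, since $Z_1=0$, and for $n=0$, since the graph without edges has weight $1$.

Adding a new vertex with edges to $0$ and $1$ multiplies a weight by $\frac12$, by (5). Hence $\frac12Z_{n-1}\subset K_n$, and so $\widetilde Z_n\subset K_n$. Theorem BPP gives the reverse inclusion. ∎

## 4. Proof of Theorem 2

### 4.1. Upper bounds

By Theorem BPP and (1), it suffices to show that $P_{n,m}\subset i^N\mathbb R$ when $n=0$ or $m\le1$.

If $n=0$, all cross ratios are real and the dimension is $N$, so the claim is immediate.

If $m\le1$, we use the reflection $\sigma(z)=-\bar z$, a standard symmetry of graph weights. It defines an involution of $\mathfrak C_{n,m}$. Normalizing the first interior point to be $i$ shows that $\sigma$ changes the orientation by $(-1)^{n-1+m}$.

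The reflection sends every cross ratio to its conjugate. So it sends each generator of $\mathcal A_{n,m}$ to minus its conjugate, and $\sigma^*\omega=(-1)^m\bar\omega$ in top degree. Hence $I=\int\omega$ satisfies $\bar I=(-1)^{n-1}I$. Since $N=n-1$, this proves the claim.

It remains to prove the lower bounds. Logarithmic weights of type $(n,m)$ belong to $P_{n,m}$, so the case $m=2$ follows from Theorem 1.

### 4.2. The case $m=1$

For $n=1$, the single edge has weight $\pm1$. For $n=2$, we have $Z_N=0$.

Let $n\ge3$, and take $\Gamma_{\mathbf a}$ of order $n-1$. Delete the external vertex $1$ and the edge $x_r\to1$. Add an internal vertex $y$ with edges to $0$ and $x_r$. The resulting graph $\Gamma'_{\mathbf a}$ has type $(n,1)$.

Normalize $x_r=e^{i\pi\theta}$. Integrate out the fans and $x_1,\dots,x_{r-1}$ as in Proposition 8, and integrate out $y$ by (5). This gives
$$\pm c^0(\Gamma'_{\mathbf a})=\int_0^1g_r(e^{-2\pi i\theta})\big(\tfrac12-\theta\big)\,d\theta .$$
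The function $g_r$ has mean zero on the circle, so we may replace $\frac12-\theta$ by $1-\theta$. By (4) and (5) with $\phi=0$, the integral is $(Jg_r)(1)=c^0(\Gamma_{\mathbf a})$. By (6) and (7), the $\mathbb Z$-span of these numbers contains $Z_{n-1}$.

### 4.3. The case $m=0$

It suffices to show that every logarithmic weight of type $(n,1)$ is an integer combination of logarithmic weights of type $(n,0)$.

Normalize one interior point to be $i$, and integrate first over the external vertex $s\in\mathbb R$. Let $v_1,\dots,v_k$ be the vertices with an edge to $s$. If $k=0$, the weight vanishes. Otherwise, the factors involving $s$ are
$$\alpha_{v_js}=\frac1{2\pi i}\left(\frac{ds-dv_j}{s-v_j}-\frac{ds-d\bar v_j}{s-\bar v_j}\right).$$
The coefficient of $ds$ in their product is a rational function of $s$, with values in forms in the remaining variables. It is $O(s^{-2})$ at infinity. Its only possible poles in $\mathbb H$ are simple poles at the $v_j$.

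The residue at $v_j$ is $\pm(2\pi i)^{-1}$ times the product of the other factors, with $s,ds$ replaced by $v_j,dv_j$. Therefore
$$\int_{s\in\mathbb R}\ \bigwedge_{j=1}^k\alpha_{v_js}=\sum_{j=1}^k\pm\bigwedge_{l\ne j}\alpha_{v_lv_j}.$$
Multiply by the forms of the remaining edges. Each term either contains a repeated factor and vanishes, or is the form of a graph of type $(n,0)$. This proves the claim.

### 4.4. The case $m\ge3$

Normalize the first and last boundary points to be $0$ and $1$. Adding an interior point $y$ and the factor $\alpha_{y0}\wedge\alpha_{y1}$ shows that $\frac12P_{n-1,m}\subset P_{n,m}$ for $n\ge1$. So it suffices to prove $Z_N\subset P_{n,m}$ for all $n\ge0$. For $n=0$, this is the iterated integral formula for MZVs. Assume now that $n\ge1$, so $N\ge2$.

Denote the interior points by $z_1,\dots,z_n$, and the remaining boundary points by
$$0<z_{n+1}<\dots<z_N<1.$$
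Choose $\epsilon_1,\dots,\epsilon_N\in\{0,1\}$ with $\epsilon_1=1$ and $\epsilon_N=0$. Consider
$$\omega=\bigwedge_{j=1}^n\left(\frac{d\log(1-z_{j+1}/z_j)}{2\pi i}\wedge\frac{d\log(\bar z_j-\epsilon_j)}{2\pi i}\right)\wedge\bigwedge_{j=n+1}^N\frac{d\log(z_j-\epsilon_j)}{2\pi i}\ \in\mathcal A_{n,m}.$$

*Convergence.* As in Lemma 6, only the differentials of $z_j$ contribute in the $j$th pair. So $|\omega|$ has density a constant times
$$\prod_{j=1}^n\frac{|z_{j+1}|}{|z_j|\,|z_j-z_{j+1}|}\ \prod_{j=1}^N\frac1{|z_j-\epsilon_j|}.$$
Put $\delta(z)=\min(|z|,|z-1|)$ and $M(z)=|z|\,\delta(z)^{-1/2}$. For $\epsilon\in\{0,1\}$,
$$\frac1{|z||z-1|}\le\sqrt2\,\delta(z)^{-3/2},\qquad \frac{M(z)}{|z||z-\epsilon|}\le\delta(z)^{-3/2}.$$
By scaling and rotation, $\int_{\mathbb C}|z|^{-3/2}|z-y|^{-1}dA(z)$ is a finite constant times $|y|^{-1/2}$. Applying this at both $0$ and $1$ gives
$$\int_{\mathbb H}\delta(z)^{-3/2}\frac{|y|}{|z-y|}\,dA(z)\le C\,M(y).$$
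By induction, the integral over $z_1,\dots,z_n$ of the factors involving these variables is at most a constant times $M(z_{n+1})$.

On $(0,1)$ we have $M(s)\le\mu(s):=\sqrt{s/(1-s)}$. The remaining integrations converge because $\epsilon_N=0$ and
$$\int_0^s\frac{\mu(u)\,du}{u(1-u)}=2\mu(s),\qquad \int_0^1\frac{\mu(u)\,du}{u}<\infty .$$

*Evaluation.* Define $G_0=1$ and
$$G_j(u)=\frac1{2\pi i}\int_0^uG_{j-1}(s)\frac{ds}{s-\epsilon_j}.$$
For $j\ge1$, these functions are holomorphic on $\mathbb C\setminus[1,\infty)$ and vanish at $0$. By (2), integration over $z_j$ turns $G_{j-1}(\bar z_j)$ into $G_j(\bar z_{j+1})$ for $j\le n$. Since $z_{n+1}$ is real, the boundary integrations then give $\int\omega=\pm G_N(1)$.

As the $\epsilon_j$ vary, the numbers $(2\pi i)^NG_N(1)$ run, up to sign, through all MZVs of weight $N$. Hence $Z_N\subset P_{n,m}$. ∎

## 5. Proof of Theorem 3

We first integrate out a vertex with four edges to the boundary. We then show that products of the resulting two-forms give all MZVs of even weight.

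### 5.1. A vertex with four edges

**Lemma 9.** *For real variables $s_1<s_2<s_3<s_4$,*
$$\int_{x\in\mathbb H}\alpha_{xs_1}\wedge\alpha_{xs_2}\wedge\alpha_{xs_3}\wedge\alpha_{xs_4}=\frac1{(2\pi i)^2}\,d\log\frac{s_4-s_2}{s_4-s_1}\wedge d\log\frac{s_3-s_1}{s_4-s_1}.$$

*Proof.* By affine invariance, we may take $(s_1,\dots,s_4)=(0,b,c,1)$. For fixed real $s<s'$,
$$\alpha_{xs}\wedge\alpha_{xs'}=\frac{(s'-s)\operatorname{Im}x}{\pi^2|x-s|^2|x-s'|^2}\,dA,$$
and this form has integral $\frac12$ by (5). The coefficient of $ds$ in $\alpha_{xs}$ is $\operatorname{Im}x/(\pi|x-s|^2)$. So the left side of the lemma is $I\,db\wedge dc$, where
$$I=\frac1{\pi^4}\int_{\mathbb H}\frac{(\operatorname{Im}x)^3}{|\Pi(x)|^2}\,dA,\qquad \Pi(x)=\prod_{j=1}^4(x-s_j).$$

Put $p_j=\Pi'(s_j)$ and $E_{jk}=(s_k-s_j)^3/(p_jp_k)$. Partial fractions in $x$ and in $\bar x$, together with $E_{kj}=-E_{jk}$, give
$$\frac{(\bar x-x)^3}{\Pi(x)\Pi(\bar x)}=\sum_{j,k}\frac{E_{jk}}{(x-s_j)(\bar x-s_k)}=\sum_{j<k}E_{jk}\frac{(s_k-s_j)(x-\bar x)}{|x-s_j|^2|x-s_k|^2}.$$
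Integrating the last sum term by term yields $I=\frac1{8\pi^2}\sum_{j<k}E_{jk}$.

Lagrange interpolation of the monic cubic $(x-s_j)^3$ gives $\sum_kE_{jk}=1/p_j$. Therefore
$$\sum_{j<k}E_{jk}=\frac1{p_1}-\frac1{p_4}-E_{14}+E_{23}=\frac{-(1-b)(1-c)-bc+1-(c-b)}{bc(1-b)(1-c)}=\frac2{(1-b)c}.$$
Thus $I=1/\big(4\pi^2(1-b)c\big)$, as claimed. ∎

As a check, integrating $I$ over $0<b<c<1$ gives $\zeta(2)/4\pi^2=1/4!$, the known weight of the graph of type $(1,4)$ [Ko].

By Lemma 9 and Fubini's theorem, the weight of every graph in $\mathcal G_r$ lies in $P_{0,2r+2}=Z_{2r}$. We now prove that these weights generate $Z_{2r}$. The case $r=0$ is trivial.

### 5.2. Sums over forests

Let $F$ be a rooted forest with a positive integer label $k_v$ on each vertex. Write $u\preceq v$ if $u=v$ or $u$ is an ancestor of $v$. Define
$$\zeta(F)=\sum_{(n_v)}\ \prod_vn_v^{-k_v},$$
where the positive integers $n_v$ increase strictly from parent to child. These are the arborified MZVs of Écalle; see [Ma]. A chain gives an ordinary MZV.

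Call $F$ *balanced* if its vertices with label different from $2$ can be divided into pairs $u\prec u'$ with $k_u=1$ and $k_{u'}=3$. The labels of a balanced forest with $r$ vertices sum to $2r$.

**Lemma 10.** *If all $k_j\ge2$ and $\sum k_j=2r$, then $\zeta(k_1,\dots,k_d)$ is an integer combination of sums $\zeta(F)$ over balanced forests with $r$ vertices.*

*Proof.* Consider, more generally, a forest whose odd-labelled vertices are divided into pairs $u\prec u'$ with $k_{u'}\ge3$. The given chain is of this kind, since it has an even number of odd labels, each at least $3$.

Put $\kappa_u=1$ and $\kappa_{u'}=3$ on each pair, and $\kappa_v=2$ on every even-labelled vertex. Each $k_v-\kappa_v$ is even and nonnegative. The sum $\zeta(F)$ converges, because it is bounded by a product of factors $\zeta(2)$ and $\zeta(1,3)$.

We use induction on $\sum_v(k_v-\kappa_v)$. If this is zero, then $F$ is balanced. Otherwise choose $v$ with $k_v\ge\kappa_v+2$. Let $p$ be its parent, and put $n_p=0$ if $v$ is a root. In $n_v^{-k_v}=n_v^{-(k_v-2)}n_v^{-2}$, substitute
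$$\frac1{n_v^2}=\sum_{h>n_p}\frac1{h^2}-\sum_{h>n_v}\frac1{h^2}-\sum_{n_p<h<n_v}\frac1{h^2}.$$
This gives
$$\zeta(F)=\zeta(F_1)-\zeta(F_2)-\zeta(F_3).$$
In each $F_j$, the label of $v$ is lowered by $2$, and there is one new vertex with label $2$:

- in $F_1$ it is a leaf attached to $p$, or an isolated root if $v$ is a root;
- in $F_2$ it is a leaf attached to $v$;
- in $F_3$ it is inserted between $p$ and $v$, or as a new root with child $v$ if $v$ is a root.

The sum of the labels and the order relations between the old vertices are unchanged. So the pairing persists, and the induction parameter drops by $2$. ∎

**Lemma 11.** *If $F$ is balanced and has $r$ vertices, then $\zeta(F)/(2\pi i)^{2r}$ is an integer combination of weights of graphs in $\mathcal G_r$.*

*Proof.* Place the external vertices at $0<s_1<\dots<s_{2r}<s_{2r+1}=1$. Use the standard cubical coordinates $y_j=s_j/s_{j+1}\in(0,1)$. For an interval $I$ of indices, put $y_I=\prod_{j\in I}y_j$.

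Let $I=[h,l]$ and $h<j\le l$. By Lemma 9, a vertex joined to $0,s_h,s_j,s_{l+1}$ contributes
$$(2\pi i)^{-2}\,d\log(1-y_I)\wedge d\log y_{[j,l]}.$$
If $j<l$, subtract the same expression with $j+1$ in place of $j$. This shows that
$$\beta_{I,j}=(2\pi i)^{-2}\,d\log(1-y_I)\wedge d\log y_j$$
is the contribution of one such vertex, or a difference of two such contributions. Hence a product of $r$ forms $\beta_{I,j}$ is absolutely integrable over $(0,1)^{2r}$, and its integral is an integer combination of weights from $\mathcal G_r$.

List the vertices of $F$ in depth-first order, with each vertex preceding its descendants. In this order, divide $\{1,\dots,2r\}$ into consecutive blocks $B_v$ of size $k_v$. Let $h_v$ be the first index of $B_v$. Then
$$I_v=\bigcup_{u\succeq v}B_u$$
is an interval with first index $h_v$. Call the $r$ indices other than the $h_v$ *spare*.

There is a bijection $v\mapsto j_v$ from the vertices to the spare indices, with $j_v\in I_v$. Indeed, a vertex with label $2$ takes the spare index in its own block. A pair $u\prec u'$ takes the two spare indices in $B_{u'}$, which lie in both $I_u$ and $I_{u'}$.

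We have
$$d\log(1-y_I)=-\frac{y_I}{1-y_I}\sum_{j\in I}d\log y_j.$$
The product $\bigwedge_v\beta_{I_v,j_v}$ already contains $d\log y_j$ for every spare $j$. So only the indices $h_u$ contribute in these sums. Moreover, $h_u\in I_v$ exactly when $u\succeq v$, so the resulting incidence matrix is unitriangular. Therefore
$$\bigwedge_v\beta_{I_v,j_v}=\pm\frac1{(2\pi i)^{2r}}\prod_v\frac{y_{I_v}}{1-y_{I_v}}\ \bigwedge_{j=1}^{2r}\frac{dy_j}{y_j}.$$

Expand the $v$th fraction as $\sum_{e_v\ge1}y_{I_v}^{e_v}$. For $j\in B_u$, the exponent of $y_j$ is $n_u=\sum_{v\preceq u}e_v$. The map $(e_v)\mapsto(n_v)$ is a bijection onto the summation range of $\zeta(F)$. All terms are positive, so we may integrate term by term. The result is $\pm\zeta(F)/(2\pi i)^{2r}$. ∎

### 5.3. Conclusion

Let $Y_{2r}\subset Z_{2r}$ be the $\mathbb Z$-span of the normalized MZVs with all $k_j\ge2$, and put $Y_0=\mathbb Z$. By Lemmas 10 and 11, the $\mathbb Z$-span of the weights from $\mathcal G_r$ contains $Y_{2r}$. Theorem HMSW says that $Y_{2r}=Z_{2r}$. This proves the first assertion of Theorem 3.

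The module $Y=\sum_rY_{2r}=\sum_rZ_{2r}$ is a ring, by multiplication of the defining series. The product formula for the sine gives
$$\frac{\zeta(2,\dots,2)}{(2\pi i)^{2r}}=\frac{(-1)^r}{4^r(2r+1)!}\qquad(r\text{ entries}).$$
So $Y$ contains $\mathbb Q$, and it equals the $\mathbb Q$-span in the statement.

We have shown that $Y$ lies in the $\mathbb Z$-span of the harmonic weights. Conversely, a harmonic weight is real and lies in $\mathbb Q\widetilde Z_N$ by Theorem BPP. It therefore lies in $\mathbb QZ_{2\lfloor N/2\rfloor}\subset Y$. ∎

For the assertion about all harmonic weights, one only needs $\mathbb QY_{2r}=\mathbb QZ_{2r}$. This also follows from Brown's theorem that the MZVs with entries $2$ and $3$ span each weight over $\mathbb Q$ [Br2].

## 6. Proof of Theorem 4

**Part 1.** The group $\widetilde Z_n$ is finitely generated and torsion-free. Choose a basis $e_1,\dots,e_d$. By Theorem 1, there are integer combinations $\gamma_1,\dots,\gamma_d$ of star graphs of order $n$ with $c^0(\gamma_j)=e_j$. By Theorem BPP,
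$$c^t(\gamma_j)=\sum_kT_{jk}(t)\,e_k,\qquad T_{jk}\in\mathbb Z[t],$$
and $T(0)$ is the identity matrix.

Thus $\det T(t)$ is an integer polynomial with constant term $1$. Each of its rational roots is the reciprocal of an integer. So the assertion holds for every rational $t$ that is not the reciprocal of an integer.

Complex conjugation preserves $\widetilde Z_n$ and exchanges $c^t$ with $c^{1-t}$. Hence the assertion holds for $t$ if and only if it holds for $1-t$. It can therefore fail only if both $t$ and $1-t$ are reciprocals of integers. This forces $t=\frac12$.

**Part 2.** We have
$$\alpha^t_{xy}=\alpha_{xy}-\frac t{2\pi i}\,d\log\left|\frac{x-y}{\bar x-y}\right|^2 .$$
The last term vanishes if $y$ is external. If $y$ is internal, it is the differential of a function of the hyperbolic distance between $x$ and $y$.

For $n\ge2$, the group $\mathrm{PSL}_2(\mathbb R)$ has three-dimensional orbits on the $2n$-dimensional space of configurations of interior points, and it preserves all these distances. So any $2n-2$ of their differentials have zero exterior product. Hence $c^t(\Gamma)$ has degree at most $2n-3$.

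Put $\tau=t(1-t)$. The polynomials $\tau^j$ and $t\tau^j$ have degrees $2j$ and $2j+1$ and form a $\mathbb Z$-basis of $\mathbb Z[t]$. We can therefore write
$$c^t(\Gamma)=p(\tau)+t\,q(\tau),$$
where $p$ and $q$ have coefficients in $\widetilde Z_N$ and $\deg p\le n-2$. The real part of $c^t(\Gamma)$ is invariant under $t\mapsto1-t$, so $\operatorname{Re}q=0$. Since $c^{1/2}(\Gamma)$ is real,
$$c^{1/2}(\Gamma)=\operatorname{Re}p(\tfrac14)\in4^{2-n}\operatorname{Re}\widetilde Z_N .\qquad ∎$$
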